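\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Log}{\mathop{\rm Log}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\begin{document}

\title{No-hair theorem for a complex metric field with independent phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static black holes of a complex metric field are studied, with all phases of the metric
left free and with an arbitrary potential for the common phase.
We prove that an axisymmetric, asymptotically flat solution with nondegenerate horizons is
a single Schwarzschild black hole of real mass, written in complex coordinates, provided
that the phases keep the kinetic term of a scalar field positive.
This condition is weaker than the Kontsevich--Segal criterion.
It cannot be dropped: we construct a smooth complex vacuum metric, real outside a compact
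set, in which two black holes are balanced without a strut.
In the model with a single phase and a nonnegative potential, positivity of the
gravitational coupling is shown to follow from the field equations.
\end{abstract}

\maketitle

\noindent PACS numbers: 04.20.-q; 04.20.Jb; 04.70.Bw

\section{Introduction}

Complex metrics occur in noncommutative gravity \cite{nc}, in self-dual gravity \cite{ah},
and as saddle points of the gravitational path integral \cite{ls,witten}.
Kao \cite{kao} considered metrics with one common phase,
${\bf g}_{\mu\nu}=e^{i\phi}g_{\mu\nu}$, and found that $\phi$ becomes the scalar of an
induced gravity model. He gave a no-hair theorem for this scalar. It assumes spherical
symmetry and a ``scaling'' potential, and it keeps $\phi$ inside a window
$|\phi-\phi_0|<\pi/2$ and away from the zeros of $\sin\phi$.
More general complex metrics were left for future work.

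For real metrics, static vacuum uniqueness is classical \cite{israel}, and so is the absence
of equilibria of several static black holes \cite{axi,bm}. There are now corresponding
results for rotating black holes \cite{new}. The proofs rest on the positive mass theorem,
on maximum principles, or on the fact that gravity attracts. None of these is available for a
complex metric. The allowability criterion of Kontsevich and Segal \cite{ks,witten} is meant
to restore some positivity, and it has been tested on known families of complex black holes
\cite{tests}. We have not found a uniqueness theorem in the literature that admits both a
complex metric and several horizons. In this paper we release all the phases and prove such a
theorem in the static axisymmetric case. We then show by an example that a restriction on
the phases is needed.

Let ${\bf g}_{\mu\nu}$ be a nondegenerate complex symmetric tensor on a real four-manifold.
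The identities of tensor calculus are algebraic in the metric and its derivatives, so they
remain valid for ${\bf g}$. We take
\begin{equation}
{\cal L}=\re\big(\sqrt{-{\bf g}}\,{\bf R}\big)-\big|\sqrt{-{\bf g}}\big|\,V(\phi),
\qquad \sqrt{-{\bf g}}=\big|\sqrt{-{\bf g}}\big|\,e^{2i\phi},
\label{L}
\end{equation}
where $V$ is any smooth real function. For ${\bf g}=e^{i\phi}g$ this becomes, up to a total
derivative,
\begin{equation}
{\cal L}=\sqrt{-g}\,\Big\{\cos\phi\,\Big[R-\frac32(\partial\phi)^2\Big]-V\Big\},
\label{Lkao}
\end{equation}
which is the model of Ref.~\cite{kao} with the opposite sign convention for curvature.
Varying (\ref{L}) with respect to all ten complex components gives
\begin{equation}
{\bf G}_{\mu\nu}+\Lambda\,{\bf g}_{\mu\nu}=0,\qquad
\Lambda=\frac12e^{-2i\phi}\Big(V-\frac i2V_\phi\Big).
\end{equation}
As in unimodular gravity, the Bianchi identity makes $\Lambda$ constant. If the curvature
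tends to zero at infinity, then $\Lambda=0$. Hence $V=V_\phi=0$ on the solution, and
${\bf R}_{\mu\nu}=0$. The question is whether the remaining phases can support hair.

Let $\Sigma$ be $\mathbb R^3$ with $n\ge1$ open balls removed. The balls have disjoint
closures, are centered on the $x^3$ axis, and are numbered upwards. Fix a smooth, real,
rotation invariant function $f$ which is positive in the interior of $\Sigma$, vanishes
simply on the boundary spheres, and equals $1$ at large $r=|{\bf x}|$. We consider
\begin{equation}
{\bf g}=e^{i\phi_0}\big(-N^2dt^2+h_{ab}\,dx^adx^b\big),\qquad N=f\nu ,
\label{static}
\end{equation}
with $\phi_0$ a real constant. The complex fields $\nu$ and $h$ are smooth up to the
boundary, independent of $t$, and invariant under rotations about the axis. Both $\nu$ and
$\det h$ are nowhere zero. Square roots are the continuous branches that are positive at
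infinity. We use three conditions.

\smallskip
\noindent(i) $N-1$ and $h_{ab}-\delta_{ab}$ are $O(r^{-1})$, with first derivatives
$O(r^{-2})$ and second derivatives $O(r^{-3})$.

\noindent(ii) On the $j$th sphere $h^{ab}\partial_aN\partial_bN=\kappa_j^2$, with a
constant $\kappa_j>0$.

\noindent(iii) At every point of $\Sigma$, including the boundary,
\begin{equation}
A^{ab}\equiv\nu\sqrt h\,h^{ab}\ \text{ has positive definite real part},\qquad
A^0\equiv\sqrt h/\nu\ \text{ has positive real part}.
\label{pos}
\end{equation}

Condition (ii) is the regularity of a nondegenerate horizon. The surface gravity has to be
real because the real vector field $\partial_t$ acts at the bifurcation sphere as a boost
with eigenvalues $\pm\kappa_j$. The $\kappa_j$ need not be equal.

Condition (iii) says that the kinetic term of a scalar field on $e^{-i\phi_0}{\bf g}$ has a
real part with the usual signs. If
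${\bf g}=e^{i\phi_0}{\rm diag}(-e^{i\theta_0},e^{i\theta_1},e^{i\theta_2},e^{i\theta_3})$ in
a real frame, it reads $\cos(\frac12\sum_\nu\theta_\nu-\theta_\mu)>0$ for each $\mu$.
For a common phase this is exactly Kao's window $|\phi-\phi_0|<\pi/2$. It is also the
one-form part of the Kontsevich--Segal criterion for $N^2d\tau^2+h$, whose full form is
$\sum_\mu|\theta_\mu|<\pi$ \cite{ks}.

\medskip
\noindent{\bf Theorem 1.} {\it Let (\ref{static}) solve the field equations of (\ref{L}), for
any potential $V$, and satisfy (i)--(iii). Then $n=1$, and $e^{-i\phi_0}{\bf g}$ is the
Schwarzschild metric of real mass $M=1/(4\kappa_1)$, with its Weyl coordinates and its
azimuth replaced by complex-valued functions.}
\medskip

The last qualification is unavoidable, since for $V=0$ a small complex deformation of the
coordinates preserves all the hypotheses. The proof has five steps. We first show that the
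solution is a multi-black-hole Weyl metric whose rods have complex endpoints. An inequality
from integral geometry then forces the endpoints to be real.

\medskip
\noindent{\it Step 1: Weyl coordinates.}
Let $\Pi$ be the meridian section $x^2=0$, $x^1\ge0$ of $\Sigma$. Put $s=x^1$, $x=x^3$ and
$w=x+is$, and let the indices $i,j$ in tensor components refer to $\Pi$. The surface $\Pi$ is
simply connected. Its boundary, traversed from $x=-\infty$ to $x=+\infty$, consists of axis
segments and horizon arcs. They meet at the poles $p_1,\dots,p_{2n}$, and the $j$th horizon
runs from $p_{2j-1}$ to $p_{2j}$.

The inverse of $A^{ab}$ also has positive real part, so $h_{22}\ne0$. We can therefore write
\[
h=X(d\varphi+B)^2+q,\qquad X=s^2h_{22},\qquad B=\frac{h_{2i}\,dx^i}{s\,h_{22}},\qquad
q^{ij}=h^{ij},\qquad \det q=\frac{\det h}{h_{22}} .
\]
Rotation invariance gives $h_{2i}=0$ on the axis. Thus $B$ and $q$ are smooth, and $q$ is
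nondegenerate, on all of $\Pi$. Define
\begin{equation}
\rho=N\sqrt X=sf\,\nu\sqrt{h_{22}},\qquad\text{so that}\qquad
\rho\sqrt q\,q^{ij}=sfA^{ij}.
\label{rho}
\end{equation}
The equation ${\bf R}^i{}_\varphi=0$ says that $\rho X(\partial_xB_s-\partial_sB_x)/\sqrt q$
is constant. This quantity vanishes on the axis, so $B=d\chi$ for a complex function $\chi$.
With $U=\log N$, the $tt$ and $\varphi\varphi$ equations are then
\begin{equation}
\partial_i(\sqrt q\,q^{ij}\partial_j\rho)=0,\qquad
\partial_i(sfA^{ij}\partial_jU)=0 .
\label{lap}
\end{equation}
The first equation allows us to define a smooth function $z$ on $\Pi$ by
$\partial_xz=\sqrt q\,q^{sj}\partial_j\rho$ and $\partial_sz=-\sqrt q\,q^{xj}\partial_j\rho$.
Put $\zeta=z+i\rho$ and $\tilde\zeta=z-i\rho$. These two functions are not complex conjugates
in general. By (i), $\zeta=w+O(\log r)$ and $\tilde\zeta=\bar w+O(\log r)$.

On $\partial\Pi$ we have $\zeta=\tilde\zeta=z$. If $\hat n$ is the inward Euclidean unit
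normal, the derivative of $z$ along the boundary is
\begin{equation}
\dot z=|\partial(sf)|\;A^{ij}\hat n_i\hat n_j .
\label{zdot}
\end{equation}
Its real part is positive except at the poles. Hence $z$ maps $\partial\Pi$ one to one onto
a curve $\Gamma$ which is a graph over the real axis. The points $z_k=z(p_k)$ satisfy
\begin{equation}
\re z_1<\re z_2<\dots<\re z_{2n}.
\label{order}
\end{equation}

The forms $d\zeta$ and $d\tilde\zeta$ lie in the two eigenlines of the Hodge operator of $q$,
which are the null lines of $q^{ij}$. By (iii), neither line contains a nonzero real
covector. Each line therefore defines a complex structure on $\Pi$. The orientations of these
structures are constant by continuity, and at infinity they are those of $w$ and $\bar w$.
The function $\zeta$ is holomorphic for the first structure and $\tilde\zeta$ for the second.

Apply the argument principle to the part of $\Pi$ inside a large circle. It shows that $\zeta$
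takes each value above $\Gamma$ exactly once, counted with multiplicity, and takes no value
below $\Gamma$. Since $\zeta$ is an open map, no interior point is sent to $\Gamma$. Thus
$\zeta$ maps the interior of $\Pi$ biholomorphically onto the region above $\Gamma$.
Likewise $\tilde\zeta$ maps it onto the region below. In particular
$d\zeta\wedge d\tilde\zeta\neq0$ in the interior, and
\begin{equation}
h=N^{-2}\big[e^{2\gamma}d\zeta\,d\tilde\zeta+\rho^2(d\varphi+d\chi)^2\big].
\label{weyl}
\end{equation}
The remaining Einstein equations are the usual quadratures
$\partial_\zeta\gamma=(\zeta-\tilde\zeta)(\partial_\zeta U)^2$ and
$\partial_{\tilde\zeta}\gamma=(\tilde\zeta-\zeta)(\partial_{\tilde\zeta}U)^2$.

\medskip
\noindent{\it Step 2: the lapse.}
Because $\Gamma$ is a graph, we may define on $\Pi$
\[
\alpha_k=\sqrt{\zeta-z_k},\quad \arg(\zeta-z_k)\in(-\tfrac\pi2,\tfrac{3\pi}2),\qquad
\tilde\alpha_k=\sqrt{\tilde\zeta-z_k},\quad
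\arg(\tilde\zeta-z_k)\in(-\tfrac{3\pi}2,\tfrac\pi2).
\]
They vanish only at $p_k$. On the boundary, $\tilde\alpha_k=\alpha_k$ after $p_k$ and
$\tilde\alpha_k=-\alpha_k$ before $p_k$. Set $\epsilon_k=(-1)^k$ and
\begin{equation}
m_k=\alpha_k+\tilde\alpha_k,\qquad \tilde m_k=\alpha_k-\tilde\alpha_k,\qquad
Y_{kl}=\alpha_k\tilde\alpha_l+\tilde\alpha_k\alpha_l .
\end{equation}
One has
\begin{equation}
m_k\tilde m_k=2i\rho,\qquad
Y_{kl}\,(\alpha_k\tilde\alpha_l-\tilde\alpha_k\alpha_l)=2i\rho\,(z_k-z_l),\qquad
Y_{kk}=2\alpha_k\tilde\alpha_k ,
\label{prod}
\end{equation}
so $m_k$ and $Y_{kl}$ have no zeros in the interior. Direct differentiation gives
\[
(\zeta-\tilde\zeta)\,\partial_\zeta\log m_k=\frac12\Big(1-\frac{\tilde\alpha_k}{\alpha_k}\Big),
\qquad
(\zeta-\tilde\zeta)\,\partial_\zeta\log Y_{kl}
=\frac12\Big(1-\frac{\tilde\alpha_k\tilde\alpha_l}{\alpha_k\alpha_l}\Big),
\]
together with the equations obtained by exchanging $(\zeta,\alpha)$ and
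$(\tilde\zeta,\tilde\alpha)$. It follows that
\begin{equation}
N_0=\prod_k m_k^{\epsilon_k},\qquad
e^{2\gamma_0}=\prod_{k,l}Y_{kl}^{-\epsilon_k\epsilon_l}
\label{IK}
\end{equation}
solve (\ref{lap}) and the quadratures. These are the Bach--Weyl and Israel--Khan formulas
\cite{bw}, here with complex $z_k$. We claim that $N=N_0$.

We first show that $N/N_0$ is continuous and nowhere zero on $\Pi$. On the boundary after
$p_k$ we have $m_k\neq0$. On the boundary before $p_k$ we have $\tilde m_k\ne0$, so
$m_k=2i\rho/\tilde m_k$ is $sf$ times a smooth nonvanishing function.

Near $p_k$ itself use $(s,f)$ as coordinates, and let $d^2=s^2+f^2$. Then
$\rho=c_0sf+O(d^3)$ with $c_0\ne0$. The Taylor series of $\zeta-z_k$ and $\tilde\zeta-z_k$
begin with quadratic forms whose differentials lie in the two null lines at $p_k$. These
forms are therefore squares $P^2$ and $\tilde P^2$ of linear forms, and
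\[
(P+\tilde P)(P-\tilde P)=2ic_0\,sf .
\]
Neither $P$ nor $\tilde P$ vanishes identically, because $sf$ is not a square. Neither has a
real zero other than the origin, because the null lines contain no real covector. With the
right signs, $\alpha_k=P+O(d^2)$ and $\tilde\alpha_k=\tilde P+O(d^2)$. Moreover
$P\pm\tilde P$ are nonzero multiples of $s$ and $f$, in some order.

Let $e$ be the one of $s,f$ that vanishes on the side before $p_k$, and let $e'$ be the other.
Then $m_k=c_1e+O(d^2)$ and $\tilde m_k=c_2e'+O(d^2)$, with $c_1c_2=2ic_0$. Use the first
formula where $e\ge e'$, and use $m_k=2i\rho/\tilde m_k$ where $e'\ge e$. In both regions
$m_k/e\to c_1$. Consequently $m_{2j}/m_{2j-1}$ is continuous and nonzero away from the $j$th
horizon. Near that horizon, including its poles, it is $f$ times a continuous nonvanishing
function. This proves the assertion about $N/N_0$.

At large $r$ one has $\alpha_k-\alpha_l=O(r^{-1/2})$, and similarly for $\tilde\alpha$. Also
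$|m_k|\ge\sqrt r$ for $x\ge0$, and $|\tilde m_k|\ge\sqrt r$ for $x\le0$. Since
$m_k/m_l=\tilde m_l/\tilde m_k$, we obtain $N_0=1+O(r^{-1})$. Thus $v=\log(N/N_0)$, with the
branch that vanishes at infinity, is bounded and is $O(r^{-1})$. It solves the second
equation of (\ref{lap}) in the interior.

Multiply that equation by $\beta^2\bar v$, where $\beta$ is a real cutoff with compact
support in the interior, integrate, and take the real part. By (i) and (iii), $A$ is bounded
and $\re A$ is uniformly positive. The Cauchy--Schwarz inequality gives
\begin{equation}
\int_\Pi sf\,\beta^2|\partial v|^2\le C\int_\Pi sf\,|v|^2|\partial\beta|^2 .
\end{equation}
Take $\beta=\beta_\delta(s)\beta_\delta(f)\beta_R(r)$. Here $\beta_\delta$ rises from $0$ at
$\delta^2$ to $1$ at $\delta$, linearly in the logarithm of its argument, and $\beta_R$ falls
linearly from $1$ at $R$ to $0$ at $2R$. The right side is at most
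$C_R/|\log\delta|+C/R$. Letting $\delta\to0$ and then $R\to\infty$ gives $v=0$. Hence
$N=N_0$. The quadratures and (i) then give $e^{2\gamma}=e^{2\gamma_0}$.

\medskip
\noindent{\it Step 3: regularity at the poles.}
Let $\Log$ denote the principal logarithm. Let $\log N$ and $\log\nu$ be the continuous
branches that vanish at infinity. On the boundary after $p_{2j}$ we have
\[
2\log(m_{2j}/m_{2j-1})=\Log(z-z_{2j})-\Log(z-z_{2j-1}).
\]
On the boundary before $p_{2j-1}$ the same quantity equals
$\Log(z_{2j-1}-z)-\Log(z_{2j}-z)$. No multiple of $2\pi i$ occurs in either formula, because
both sides are continuous along that part of the boundary and vanish at infinity. On the axis
segment that has $j$ horizons below it, therefore,
\begin{equation}
2\log N=\sum_{l\le2j}\epsilon_l\Log(z-z_l)-\sum_{l>2j}\epsilon_l\Log(z_l-z).
\label{axis}
\end{equation}

We now compute the behavior of $N$ at a pole $p_k$ of the $j$th horizon in a second way.
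Rotation invariance gives $A^{ab}={\rm diag}(A_\perp,A_\perp,A_\parallel)$ there. Let
$f_1=|\partial_xf|$ at the pole. Condition (ii) reads $\kappa_j^2=f_1^2A_\parallel/A^0$.

Everywhere on $\Sigma$ one has $\nu^4=\det(A^{ab})/A^0$. The complex symmetric matrices with
positive definite real part form a convex set of invertible matrices. On this set
$\log\det$ has a continuous branch that vanishes at the identity, and on diagonal matrices
this branch is the sum of the principal logarithms. By (iii) and continuity from infinity,
\[
4\log\nu=2\Log A_\perp+\Log A_\parallel-\Log A^0=2\Log A_\perp+2\log(\kappa_j/f_1)
\]
at $p_k$.

Along the axis, (\ref{zdot}) gives $\partial_xz=fA^{ss}$. If $\Delta x$ is the coordinate
distance from the pole, then
\[
\epsilon_k(z-z_k)=\tfrac12f_1A_\perp(\Delta x)^2[1+o(1)],\qquad
N=\nu f_1\,\Delta x\,[1+o(1)] .
\]
Hence $2\log N-\Log[\epsilon_k(z-z_k)]$ tends to the real number $\log2\kappa_j$. Comparison
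with (\ref{axis}) yields
\begin{equation}
\psi_k\equiv\sum_{l<k}\epsilon_l\Log(z_k-z_l)-\sum_{l>k}\epsilon_l\Log(z_l-z_k)=\log2\kappa_j,
\qquad k=2j-1,\ 2j .
\label{psi}
\end{equation}

\medskip
\noindent{\it Step 4: the endpoints are real.}
We prove the following statement. {\it If $z_k=u_k+iy_k$ satisfy (\ref{order}) and
$\im\psi_k=0$ for all $k$, then all the $y_k$ are equal.}

For $u>0$ define $K(u+iy)=y\arctan(y/u)\ge0$. Multiply $\im\psi_k=0$ by $\epsilon_ky_k$ and
sum over $k$. The result is
\begin{equation}
\sum_{l<k}\epsilon_k\epsilon_l\,K(z_k-z_l)=0 .
\label{virial}
\end{equation}
The function $K$ has a representation of Crofton type,
\begin{equation}
K(u+iy)=\int_{-\infty}^\infty\frac{|y-\lambda u|-|\lambda|u}{(1+\lambda^2)^2}\,d\lambda .
\label{crofton}
\end{equation}
Indeed, both sides and their first $y$ derivatives vanish at $y=0$, and both have second
derivative $2u^3/(u^2+y^2)^2$.

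For real numbers $t_k$, consider the step function
$\sigma(\tau)=-\sum_k\epsilon_k\Theta(\tau-t_k)$, where $\Theta$ is the Heaviside function.
It is integer valued. It has compact support because $\sum_k\epsilon_k=0$, and
\begin{equation}
\int\sigma\,d\tau=\sum_k\epsilon_kt_k,\qquad
\int\sigma^2d\tau=-\sum_{l<k}\epsilon_k\epsilon_l|t_k-t_l| .
\label{step}
\end{equation}
For $t_k=u_k$, $\sigma$ is the indicator of the disjoint intervals $(u_{2j-1},u_{2j})$. Both
expressions in (\ref{step}) then equal $\re L>0$, where $L=\sum_k\epsilon_kz_k$.

Let $\sigma_\lambda$ be the step function for $t_k=y_k-\lambda u_k$. Its integral is
$\im L-\lambda\re L$. Insert (\ref{crofton}) into (\ref{virial}) and use (\ref{step}). Using
(\ref{crofton}) once more for $K(L)$, one finds
\begin{equation}
0=K(L)+\int_{-\infty}^\infty\frac{d\lambda}{(1+\lambda^2)^2}
\left[\int\sigma_\lambda^2\,d\tau-\Big|\int\sigma_\lambda\,d\tau\Big|\,\right].
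\label{key}
\end{equation}
The bracket is nonnegative because $\sigma_\lambda$ takes integer values, and it is
continuous in $\lambda$. Both terms must therefore vanish. So $\im L=0$ and
$\int\sigma_\lambda^2=|\int\sigma_\lambda|=|\lambda|\re L$ for every $\lambda$. It follows
that $\sigma_0=0$, and that $\sigma_\lambda$ takes only the values $0$ and
$-{\rm sgn}\,\lambda$.

Group the points by their height $y$, and let
$\sigma^y(u)=-\sum_{k:\,y_k=y}\epsilon_k\Theta(u-u_k)$. Since $\sigma_0=0$, the $\epsilon_k$
in each group sum to zero. For small negative $\lambda$ the $t_k$ of different groups lie in
disjoint intervals, and on each of these intervals $\sigma_\lambda$ is a rescaled copy of
$\sigma^y$. Thus every $\sigma^y$ takes only the values $0$ and $1$.

The sum of the $\sigma^y$ is the indicator of the intervals $(u_{2j-1},u_{2j})$. On each such
interval exactly one $\sigma^y$ equals $1$, and that function jumps at both ends. Hence
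$y_{2j-1}=y_{2j}$, so every rod $[z_{2j-1},z_{2j}]$ is horizontal.

Suppose that two rods had different heights, and let $\lambda\ne0$ be the slope of the line
through their midpoints. Their images under $u+iy\mapsto y-\lambda u$ would overlap. All
horizontal rods contribute to $\sigma_\lambda$ with the same sign, so $|\sigma_\lambda|\ge2$
on the overlap. This is a contradiction, and the statement is proved.

\medskip
\noindent{\it Step 5: there is one horizon.}
After adding a constant to $z$, we may take all $z_k$ real and increasing. Equation
(\ref{psi}) requires $\psi_1=\psi_2$, whereas
\[
\psi_1-\psi_2=\sum_{j\ge2}\left[\log\Big(1+\frac{z_{2j}-z_{2j-1}}{z_{2j-1}-z_2}\Big)
-\log\Big(1+\frac{z_{2j}-z_{2j-1}}{z_{2j-1}-z_1}\Big)\right].
\]
Every term is positive, so $n=1$. Then (\ref{psi}) gives $z_2-z_1=1/(2\kappa_1)$. With one
rod of this length, (\ref{weyl}) and (\ref{IK}) are the Weyl form of the Schwarzschild metric
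of mass $1/(4\kappa_1)$. This proves Theorem 1.

\medskip
In particular, an allowable complex saddle of this static axisymmetric type, with real flat
asymptotics, is the Schwarzschild saddle on a deformed contour. We now show that uniqueness
is lost when the phases are unrestricted.

\medskip
\noindent{\bf Theorem 2.} {\it For $V=0$ and $\phi_0=0$ there is a smooth solution
(\ref{static}) with $n=2$ that satisfies (i) and (ii). It has no conical singularity, its two
surface gravities are equal, and it is real outside a compact set.}
\medskip

The idea is to let two rods overlap, and to choose a complex contour that avoids the
resulting singularity. Take
\begin{equation}
(z_1,z_2,z_3,z_4)=(-c,\,b,\,-b,\,c),\qquad b=\sqrt2-1,\qquad c=\sqrt2+1 .
\end{equation}
Choose real numbers $w_1<\dots<w_4$. Choose also a diffeomorphism $H$ of $\mathbb C$ that is
the identity outside a compact set and equals $z_k+w-w_k$ near each $w_k$. Such an $H$ exists
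because four small discs can be slid around one another in the plane. On the half plane
$s=\im w\ge0$ put
\begin{equation}
\zeta=H(w),\qquad\tilde\zeta=H(\bar w),\qquad
z=\frac{\zeta+\tilde\zeta}2,\qquad \rho=\frac{\zeta-\tilde\zeta}{2i}.
\end{equation}
Since $H$ is injective, $\rho\neq0$ for $s>0$. Since $H$ preserves orientation, its Wirtinger
derivatives obey $|\partial H|>|\bar\partial H|$. Therefore
\[
d\zeta\wedge d\tilde\zeta=
\big[\partial H(w)\,\partial H(\bar w)-\bar\partial H(w)\,\bar\partial H(\bar w)\big]\,
dw\wedge d\bar w\neq0 .
\]
The functions $z$ and $\rho/s$ are smooth and even in $s$, and $\rho/s\neq0$.

Let $\alpha_k$ and $\tilde\alpha_k$ be the continuous roots of $\zeta-z_k$ and
$\tilde\zeta-z_k$ that are positive for large real $w$. On $s=0$ they are equal to the right
of $w_k$ and opposite to the left. By (\ref{prod}), formulas (\ref{weyl}) and (\ref{IK}) with
$\chi=0$ define a nondegenerate Ricci-flat metric for $s>0$. It remains to check the boundary.

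Consider a boundary point to the right of exactly $j$ of the $w_k$, and distinct from all of
them. Call a nonvanishing holomorphic function of $(z,\rho^2)$ a unit. Locally $\alpha_k$ is a
holomorphic function of $\zeta$, and $\tilde\alpha_k$ is plus or minus the same function of
$\tilde\zeta$. By (\ref{prod}), $m_k$ is a unit for $k\le j$, and $\rho$ times a unit for
$k>j$. Similarly, $Y_{kl}=Y_{lk}$ is $\rho$ times a unit if $k\le j<l$, and is a unit if $k$
and $l$ are on the same side of $j$.

For odd $j$ this makes $N/\rho$ and $e^{2\gamma}/\rho^2$ units. Thus $h$ is smooth and
nondegenerate there, and $N$ vanishes simply. These segments are the horizons.

For even $j$, both $N$ and $e^{2\gamma}$ are units. The $\epsilon_k$ sum to zero on each side
of $j$, so the factors of $\rho$ and $\alpha_k$ cancel, and (\ref{prod}) gives
\[
e^{2\gamma}\big|_{\rho=0}=\prod_{k\le j<l}(z_l-z_k)^{-2\epsilon_k\epsilon_l}.
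\]
This equals $1$ for $j=0$ and $j=4$. For $j=2$ it equals
\begin{equation}
\left[\frac{(z_4-z_1)(z_3-z_2)}{(z_3-z_1)(z_4-z_2)}\right]^2
=\left[\frac{-4bc}{(c-b)^2}\right]^2=1 .
\end{equation}
The functions $\rho\cos\varphi$, $\rho\sin\varphi$, $\rho^2$ and $z$ are smooth in the
Cartesian coordinates $(s\cos\varphi,s\sin\varphi,x)$. The identity
\[
e^{2\gamma}d\rho^2+\rho^2d\varphi^2=d(\rho\cos\varphi)^2+d(\rho\sin\varphi)^2
+\frac{e^{2\gamma}-1}{4\rho^2}\,[d(\rho^2)]^2
\]
then shows that $h$ is smooth and nondegenerate on all three axis segments.

Near $w_k$ use the coordinates $\xi+i\eta=\sqrt{w-w_k}$, and call a nonvanishing analytic
function of $(\xi^2,\eta^2)$ a unit. Here $\rho=2\xi\eta$, $m_k=\pm2\xi$,
$Y_{kk}=2(\xi^2+\eta^2)$, and
$d\zeta\,d\tilde\zeta=4(\xi^2+\eta^2)(d\xi^2+d\eta^2)$. Moreover $Y_{kl}$ is $\xi$ times a
unit for $l<k$, and $\eta$ times a unit for $l>k$.

For even $k$, counting exponents shows that $N/\xi$ and $e^{2\gamma}(\xi^2+\eta^2)/\xi^2$ are
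units. Hence
\[
h=E_1(d\xi^2+d\eta^2)+E_2\,\eta^2d\varphi^2
\]
with units $E_1$ and $E_2$. They agree at $\eta=0$ by the axis condition just verified, so the
pole is regular. For odd $k$, exchange $\xi$ and $\eta$. The three-manifold so obtained is
that of the real two-rod solution with endpoints $w_k$, namely $\mathbb R^3$ minus two balls.

The static equation $\nabla_a\nabla_bN=NR_{ab}(h)$ makes $h^{ab}\partial_aN\partial_bN$
constant on each horizon. At a pole this constant equals $(\frac12\,dN^2/dz)^2$. On the upper
part of the axis
\begin{equation}
N^2=\frac{(z-b)(z-c)}{(z+b)(z+c)},
\label{two}
\end{equation}
and on the lower part the same formula holds with $z\to-z$. Both horizons therefore have
$\kappa=(c-b)/[4c(b+c)]=(2-\sqrt2)/8$.

Outside a compact set, $\tilde\zeta$ is the complex conjugate of $\zeta$. There the metric is
a real, asymptotically flat Weyl metric of mass $M=b+c=2\sqrt2$. This proves Theorem 2.

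The hair of this solution can be detected in the real region, since (\ref{two}) differs from
the Schwarzschild expression $(z-M)/(z+M)$. Other strut-free pairs use additional fields or
sources \cite{pairs}, whereas this one is in vacuum. By Theorem 1 it must violate (iii), and
so it is not allowable.

\medskip
Finally we return to the model (\ref{Lkao}), where ${\bf g}=e^{i\phi}g$ is imposed before the
variation. Its field equations differ from those of (\ref{L}), so it needs a separate
argument. In this model the restrictions on the range of $\phi$ can be removed.

\medskip
\noindent{\bf Proposition 3.} {\it Let $V\ge0$. Consider a static, asymptotically flat black
hole solution of (\ref{Lkao}), smooth up to a compact nondegenerate horizon, with
$\phi\to\phi_0$ at infinity and $\cos\phi_0>0$. Then $\cos\phi>0$ outside and on the horizon.
If the solution is spherically symmetric, then $\phi$ is constant and $g$ is Schwarzschild.}
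\medskip

Write $F=\cos\phi$ and $g=-N^2dt^2+h$, now with real $N$ and $h$. The metric equation is
\[
FR_{\mu\nu}=\nabla_\mu\nabla_\nu F+\tfrac12g_{\mu\nu}(\Box F+V)
+\tfrac32F\,\partial_\mu\phi\,\partial_\nu\phi .
\]
Without dividing by $F$, its $tt$ component can be written in terms of $h$ as
\begin{equation}
\nabla^a\big[N^{-1}\nabla_a(N^2F)\big]=-NV\le0 .
\end{equation}
The function $N^2F$ vanishes on the horizon and is positive near infinity. By the strong
minimum principle it is positive outside the horizon.

On a thin collar of the horizon, $|\nabla N|^2+N\Delta N$ has a positive lower bound. For
large $C$, therefore,
\[
\nabla^a\big[N^{-1}\nabla_a(N^2+CN^3)\big]=2\Delta N+3C\big(|\nabla N|^2+N\Delta N\big)\ge0 .
\]
The minimum principle on the collar gives $N^2F\ge\varepsilon(N^2+CN^3)$ for some
$\varepsilon>0$. Hence $F\ge\varepsilon$ on the horizon as well.

The Einstein frame $Fg$ is thus regular. In that frame ${\rm artanh}(\sin\phi)$ is a
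minimally coupled scalar with potential $V/F^2\ge0$. A static, spherically symmetric,
asymptotically flat black hole with a regular horizon has no hair of a minimally coupled
scalar with nonnegative potential \cite{bek}. This gives the last assertion. It covers, for
example, Kao's potential $(\cos\phi-\cos\phi_0)^2$, with no assumption on the values that
$\sin\phi$ or $\cos\phi$ take in the exterior.

\medskip
In summary, the no-hair property extends from one common phase to a complex metric with
independent phases. For static axisymmetric solutions it holds for every potential and every
number of horizons, under the condition (iii) that generalizes Kao's window. Without that
condition, two black holes can be in equilibrium in vacuum.

We have assumed axial symmetry and nondegenerate spherical horizons, and we have not treated
rotation or complex temperatures. We do not know whether the angle $\pi/2$ in (iii) is
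optimal. The results concern stationary points of (\ref{L}), and they do not remove the ghost
graviton of the unrestricted theory noted in Ref.~\cite{kao}.

\section{Acknowledgments}

Several ingredients are borrowed. The one-form positivity condition goes back to Louko and
Sorkin \cite{ls}. Witten \cite{witten} showed that allowability makes the real part of the
radius monotonic on spherically symmetric flat contours, and (\ref{zdot}) is the analogue of
that observation here. The use of a complex contour to avoid a singularity also follows his
examples. Step 5 is the classical attraction argument \cite{axi,bw}. Averaging over
projections is a standard device of integral geometry \cite{santalo}. The sign of the
gravitational coupling outside a black hole was analyzed for quadratic couplings by Mayo and
Bekenstein \cite{mb}.

\end{document}
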